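\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\chara}{char}

\begin{document}

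\title{Crystallization of zero-generic initial ideals\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia and Sbarra associated with a homogeneous ideal $I$ of
$\KK[X_1,\dots,X_n]$ and a monomial order a strongly stable ideal $\gin_0(I)$,
and proved that it satisfies Green's Crystallization Principle in every
characteristic. We prove this theorem, for all fields and all monomial orders,
by comparing the dimensions of two vector spaces. The argument needs no free
resolutions, no Buchberger criterion and no previous knowledge of the principle
in characteristic $0$. We also give a short direct proof of their theorem that
the Hilbert functions of the local cohomology modules of a quotient by a weakly
stable ideal do not depend on the field.
\end{abstract}

\maketitle

\section*{Introduction and Notation}

Generic initial ideals, which go back to Galligo \cite{Ga} and to Bayer and
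Stillman \cite{BaSt}, turn many questions on homogeneous ideals into questions
on monomials; see \cite{Ei}, \cite{Gr} and \cite{HeHi}. In characteristic $0$
the degrees of their generators obey Green's Crystallization Principle
\cite[Proposition 2.28]{Gr}: past the generating degree of the given ideal, the
first degree with no minimal generator is followed only by degrees with no
minimal generator. Caviglia and Varbaro \cite{CaVa} extended the principle to
modules and weight orders, by means of a Buchberger criterion for such orders,
and Kuzmanovski \cite{Ku} recently gave a numerical generalization in
characteristic $0$.

In positive characteristic the principle is false. Caviglia and Sbarra
\cite{CaSb} showed that it is restored if one takes a second generic initial
ideal, this time over $\QQ$. Their proof first settles the case of
characteristic $0$, using the regularity of strongly stable ideals \cite{ElKe}
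and Buchberger's criterion in its syzygy form. It then carries the linearity of
the first syzygies back to the original field, using the semicontinuity of
Betti numbers and the fact that the first Betti numbers of a monomial ideal do
not depend on the field, and there it applies Buchberger's criterion again. The
purpose of this note is to replace all these steps with one count, made in the
same way in every characteristic.

\vspace{.2cm}

Throughout, $\KK$ is an arbitrary field, $A=A_\KK=\KK[X_1,\dots,X_n]$ is
standard graded, and $\tau$ is a monomial order. The variables are numbered so
that $X_1>\dots>X_n$. If $V$ and $W$ are vector subspaces of a polynomial ring,
$VW$ is the span of their products; thus a homogeneous ideal $I$ has no minimal
generator in degree $d$ exactly when $I_d=A_1I_{d-1}$. We write $\ini(f)$ for
the leading monomial of $f\neq 0$, and $\ini(V)$ for the span of the leading
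monomials of the non-zero elements of $V$. For a monomial $u\neq 1$, $m(u)$ is
the largest index of a variable dividing $u$. A monomial ideal $J$ is
\emph{strongly stable} if $X_iu/X_k\in J$ whenever $u\in J$ is a monomial,
$X_k\mid u$ and $i<k$. For any monomial ideal $J$ and any field $\KK'$, the
ideal of $A_{\KK'}$ with the same monomials as $J$ is denoted by $J_{\KK'}$.

Let $g$ be an $n\times n$ matrix of indeterminates, viewed as a change of
coordinates over the field $\KK'$ that its entries generate over $\KK$. The
\emph{generic initial ideal} of a homogeneous ideal $I\subseteq A$ is
$\gin(I)=\ini(g(IA_{\KK'}))_\KK$. It has the same Hilbert function as $I$.

\begin{definition*}[\cite{CaSb}]
The \emph{zero-generic initial ideal} of $I$ with respect to $\tau$ is
\[
\gin_0(I)=\gin\bigl(\gin(I)_\QQ\bigr)_\KK .
\]
For the reverse lexicographic order we write $\Gin(I)$ and $\Gin_0(I)$.
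\end{definition*}

By the theorem of Galligo and Bayer--Stillman, a generic initial ideal over a
field of characteristic $0$ is strongly stable
\cite[Theorems 15.20 and 15.23]{Ei}. Hence \emph{$\gin_0(I)$ is a strongly
stable ideal with the same Hilbert function as $I$}. This is the only outside
result used in our proof of the Crystallization Principle.

In Section \ref{minors} we attach to a space of forms an integer which cannot
increase in any step of the construction of $\gin_0(I)$. The Crystallization
Principle, Theorem \ref{crys}, is deduced in Section \ref{CRY}. The plan of
following an invariant through both degenerations, and of changing the field
while the ideal is monomial, comes from \cite{CaSb}. Our invariant is the rank
of a Koszul differential, and the semicontinuity of such ranks is a familiar
way to explain the consecutive cancellations of Betti numbers, cf.\ \cite{Pe}.
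The count of the products $uX_j$ with $j\geq m(u)$ is the one underlying
\cite{ElKe}. The point here is that this single rank suffices, and that
everything needed about it can be checked directly.

Section \ref{local} is independent of the first two. It contains a proof of the
other principal result of \cite{CaSb}, the analogue of Pardue's Conjecture for
local cohomology, and of its consequence for extremal Betti numbers.

\section{Initial ideals and products with minors}\label{minors}

In this section we introduce the invariant and show how it behaves on passing
from $I$ to $\gin_0(I)$. Let $B=A[Y_1,\dots,Y_n]$, and let $\Omega\subseteq B$
be the $\KK$-span of the minors
\[
X_iY_j-X_jY_i,\qquad 1\leq i<j\leq n.
\]
For a vector subspace $V\subseteq A_e$ we set
\[
\rho(V)=\dim_\KK V\Omega .
\]

\begin{lemma}\label{rho}
Let $V\subseteq A_e$ be a vector subspace.
\begin{enumerate}
\item\label{inv} Extending the field or changing coordinates linearly does not
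alter $\rho(V)$.
\item\label{semi} $\rho(V)\geq\rho(\ini(V))$.
\item\label{field} If $V$ is spanned by monomials, then $\rho(V)$ depends only
on these monomials and not on the field.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{inv}): Dimensions of spans are preserved by field extensions. Let an
invertible matrix $g$ act on the $Y_i$ as it does on the $X_i$. Since $\Omega$
is the span of all $l(X)l'(Y)-l'(X)l(Y)$ with $l,l'$ linear forms, we have
$g\Omega=\Omega$. Thus $(gV)\Omega=g(V\Omega)$.

(\ref{semi}): Grade $B$ by $\NN^n$, giving both $X_i$ and $Y_i$ the $i$th unit
vector as degree, and order the multidegrees by $\tau$. Every minor is
multihomogeneous. Choose monic $f_1,\dots,f_r\in V$ and minors
$\omega_1,\dots,\omega_r$, repetitions allowed, such that the products
$\ini(f_k)\omega_k$ form a basis of $\ini(V)\Omega$. The component of highest
multidegree of $f_k\omega_k$ is $\ini(f_k)\omega_k$. A non-trivial linear
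relation among the $f_k\omega_k$ would therefore give, in the highest
multidegree that it involves, a non-trivial relation among the
$\ini(f_k)\omega_k$. Hence $\rho(V)\geq r$.

(\ref{field}): The space $V\Omega$ is spanned by the differences
$uX_iY_j-uX_jY_i$, with $u\in V$ a monomial. Regard these differences as the
edges of a graph, whose vertices are the monomials occurring in them. Over any
field, the span of the vertices modulo $V\Omega$ has one basis element for each
connected component. So $\rho(V)$ is the number of vertices minus the number of
components.
\end{proof}

\begin{proposition}\label{mono}
For every homogeneous ideal $I\subseteq A$ and every integer $e$,
\[
\rho(I_e)\geq\rho(\gin(I)_e)\geq\rho(\gin_0(I)_e).
\]
\end{proposition}

\begin{proof}
One obtains $\gin(I)_e$ from $I_e$ by extending the field, changing
coordinates, taking the initial space and reading its monomials over $\KK$.
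Thus Lemma \ref{rho} gives the first inequality. The second is the first one
for the ideal $\gin(I)_\QQ$, combined with Lemma \ref{rho}~(\ref{field}).
\end{proof}

\section{The Crystallization Principle}\label{CRY}

We can now prove the theorem of Caviglia and Sbarra, one degree at a time.

\begin{theorem}[Crystallization Principle]\label{crys}
Let $\KK$ be any field, $\tau$ any monomial order and $I\subseteq A$ a
homogeneous ideal. If $\gin_0(I)$ has no minimal generator in degree $d$ and
$I$ has none in degree $d+1$, then $\gin_0(I)$ has none in degree $d+1$.

Consequently, if $I$ has no minimal generator in degrees $\geq d$ and
$\gin_0(I)$ has none in degree $d$, then $\gin_0(I)$ has none in degrees
$\geq d$.
\end{theorem}

\begin{proof}
Put $L=\gin_0(I)$. For a homogeneous ideal $J\subseteq A$ consider the vector
space
\[
Q(J)=(J_dY_1\oplus\dots\oplus J_dY_n)\big/J_{d-1}\Omega ,
\]
of dimension $n\dim J_d-\rho(J_{d-1})$. We claim that
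\begin{equation}\label{chain}
\dim I_{d+1}\ \leq\ \dim Q(I)\ \leq\ \dim Q(L)\ \leq\ \dim A_1L_d .
\end{equation}
Since $\dim I_{d+1}=\dim L_{d+1}$, this gives $L_{d+1}=A_1L_d$, which is the
first assertion. The second follows by induction on the degree.

The substitution $Y_i\mapsto X_i$ kills $\Omega$, so it maps $Q(I)$ onto
$A_1I_d=I_{d+1}$. This is the first inequality. The second is Proposition
\ref{mono}, because $\dim I_d=\dim L_d$.

For the third, we show that $Q(L)$ is spanned by the classes of the $uY_j$ with
$u\in L_d$ a monomial and $j\geq m(u)$. Let $u\in L_d$ be a monomial and let
$j<m=m(u)$. As $u$ is not a minimal generator, $u/X_i\in L$ for some $i\leq m$.
Therefore $v=u/X_m$ lies in $L_{d-1}$: either $i=m$, or strong stability allows
us to replace $X_m$ with $X_i$ in $u/X_i$. Now
\[
uY_j=vX_mY_j\equiv (vX_j)Y_m \pmod{L_{d-1}\Omega},
\]
and $(vX_j)Y_m$ has the required form, since $vX_j\in L_d$ and
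$m\geq m(vX_j)$. Finally, distinct pairs $(u,j)$ with $j\geq m(u)$ give
distinct monomials $uX_j$ of $A_1L_d$, because $j=m(uX_j)$. So our spanning set
has at most $\dim A_1L_d$ elements.
\end{proof}

\begin{remark}\label{more}
{\bf (a)} If $\chara\KK=0$, the same proof applies to $L=\gin(I)$ and yields
Green's principle for every monomial order.\\
{\bf (b)} The count also gives a bound when both hypotheses are dropped. Let
$d\geq1$, let $G_d$ be the set of minimal monomial generators of $L=\gin_0(I)$
of degree $d$, and let $\beta_{0,j}$ denote the number of minimal generators of
degree $j$. To span $Q(L)$ it is enough to add the classes of the $uY_j$ with
$u\in G_d$ and $j<m(u)$. Hence
$\dim A_1I_d\leq\dim A_1L_d+\sum_{u\in G_d}(m(u)-1)$, that is,
\begin{equation}\label{quant}
\beta_{0,d+1}(\gin_0(I))\ \leq\ \beta_{0,d+1}(I)+\sum_{u\in G_d}(m(u)-1).
\end{equation}
In characteristic $0$ this is the bound that consecutive cancellation and the
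Eliahou--Kervaire formula provide.
\end{remark}

\begin{example}
Let $\chara\KK=3$ and $I=(X_1^6,X_2^6)\subseteq\KK[X_1,X_2]$. As computed in
\cite{CaSb},
\begin{align*}
\gin(I)&=(X_1^6,\ X_1^3X_2^3,\ X_2^9),\\
\gin_0(I)&=(X_1^6,\ X_1^5X_2,\ X_1^4X_2^3,\ X_1^3X_2^5,\ X_1^2X_2^7,\
X_1X_2^9,\ X_2^{11}).
\end{align*}
The first ideal has a minimal generator in degree $9$ and none in degree $8$.
Only the last inequality of \eqref{chain} breaks down for it: the monomial
$u=X_1^5X_2^3$ is not a minimal generator, and yet $u/X_2\notin\gin(I)$. For
the second ideal, \eqref{quant} is an equality for $6\leq d\leq10$.
\end{example}

\section{Local cohomology of weakly stable ideals}\label{local}

In this section we compute, one multidegree at a time, the local cohomology of
a quotient by a weakly stable ideal, with support in $\mm=(X_1,\dots,X_n)$. The
multigraded \v{C}ech complex is used as in Takayama's extension \cite{Ta} of
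Hochster's formula. The chain of saturations below is that of Herzog, Popescu
and Vladoiu \cite{HePoVl}, who used it to describe the Ext modules of these
quotients. Up to local duality our formula is a version of their description,
so the contribution here is the proof, which needs no induction on the number
of variables and no Cohen--Macaulay filtration.

A monomial ideal $I$ is \emph{weakly stable} if $X_n,\dots,X_1$ is a
filter-regular sequence on $A/I$, that is, if for every $k$ multiplication by
$X_k$ on $A/(I+(X_{k+1},\dots,X_n))$ is injective in large degrees. For any
monomial ideal $I$ we set
\[
N_{n+1}=I,\qquad N_k=I:X_k^\infty\quad(1\leq k\leq n),\qquad N_0=A.
\]
Given $a\in\ZZ^n$, let $G(a)=\{k : a_k<0\}$, let $a^+$ be obtained from $a$ by
replacing its negative entries with $0$, and let $t(a)$ be the largest $k$ such
that $X^{a^+}\in N_k$. None of these notions depends on the field.

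\begin{theorem}[Pardue's Conjecture for local cohomology]\label{pardue}
Let $I\subseteq A$ be weakly stable, $a\in\ZZ^n$ and $0\leq i\leq n$. Then
$H^i_\mm(A/I)_a$ has dimension $1$ if $t(a)=n-i$ and
$G(a)=\{k : n-i<k\leq n\}$, and it is zero otherwise. In particular,
\[
\Hilb\bigl(H^i_\mm(A/I)\bigr)=\Hilb\bigl(H^i_\mm(A_\QQ/I_\QQ)\bigr)
\quad\text{for all } i.
\]
\end{theorem}

We first verify a well-known property of the saturations.

\begin{lemma}\label{sat}
If $I$ is weakly stable, then $N_{n+1}\subseteq N_n\subseteq\dots\subseteq N_0$.
Moreover, $I:X_F^\infty=N_{\min F}$ for every $F\subseteq\{1,\dots,n\}$, where
$X_F=\prod_{k\in F}X_k$ and $\min\emptyset=n+1$.
\end{lemma}

\begin{proof}
Fix $1\leq j\leq n$. Let $vX_k^l\in I$, with $k>j$ and $v$ a monomial in
$X_1,\dots,X_{k-1}$. For $s\gg0$ filter-regularity gives
$vX_j^s\in I+(X_{k+1},\dots,X_n)$, and hence $vX_j^s\in I$. Repeating this
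step, we see that setting $X_{j+1}=\dots=X_n=1$ in a monomial of $I$ produces a
monomial of $N_j$. Applied to $wX_k^s\in I$, with $w$ a monomial and $k>j$,
this produces a divisor of $w$. Thus $N_k\subseteq N_j$. It follows that
$N_j:X_k^\infty=N_k:X_j^\infty\subseteq N_j$ for $k>j$, which gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pardue}]
Local cohomology is the cohomology of the \v{C}ech complex, whose $i$th term is
$\bigoplus_{|F|=i}(A/I)_{X_F}$. In degree $a$ the summand indexed by $F$ is
$\KK X^a$ if $G(a)\subseteq F$ and $X^{a^+}\notin I:X_F^\infty$, and it is zero
otherwise. Write $t=t(a)$. By Lemma \ref{sat} the second condition says that
$\min F>t$. So the complex is zero in degree $a$ if $t=n+1$, and for $t\leq n$
its non-zero summands are those with
\[
G(a)\subseteq F\subseteq T:=\{t+1,\dots,n\}.
\]
If $G(a)\not\subseteq T$ there are none. If $G(a)\subsetneq T$, pick
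$k\in T\setminus G(a)$. The differential maps the summand of each $F\not\ni k$
isomorphically to that of $F\cup\{k\}$, so the complex is the cone of an
isomorphism and is exact. If $G(a)=T$ there is a single summand, in
cohomological degree $n-t$.
\end{proof}

\subsection{Extremal Betti numbers}
Call $(i,r)$ a \emph{corner} of a table of numbers if its entry is non-zero and
every other entry $(i',r')$ with $i'\geq i$ and $r'\geq r$ is zero. The
\emph{extremal Betti numbers} of $A/I$ are the entries at the corners of the
table $\beta_{i,i+r}(A/I)$, taken together with their positions. We quote three
classical facts, valid over every field.
\begin{enumerate}
\item\label{f1} Generic initial ideals are weakly stable; see
\cite[Section 4.2]{HeHi}, where such ideals are said to be of Borel type.
\item\label{f2} $A/I$ and $A/\Gin(I)$ have the same extremal Betti numbers; see
\cite{BaChPo} and \cite[Theorem 4.3.17]{HeHi}.
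\item\label{f3} The tables $\beta_{i,i+r}(A/I)$ and
$\dim_\KK H^{n-i}_\mm(A/I)_{i+r-n}$ have the same corners, with the same
entries; see \cite{BaChPo} and \cite{Tr}.
\end{enumerate}

\begin{corollary}[\cite{CaSb}]
For every homogeneous ideal $I\subsetneq A$, the rings $A/I$ and $A/\Gin_0(I)$
have the same extremal Betti numbers, projective dimension and
Castelnuovo--Mumford regularity.
\end{corollary}

\begin{proof}
Consider the steps
\[
I\ \longmapsto\ \Gin(I)\ \longmapsto\ \Gin(I)_\QQ\ \longmapsto\
\Gin(\Gin(I)_\QQ)\ \longmapsto\ \Gin_0(I).
\]
The first and third preserve extremal Betti numbers by (\ref{f2}). The second
and fourth do so by (\ref{f1}), (\ref{f3}) and Theorem \ref{pardue}. The
projective dimension and the regularity are the largest $i$ and the largest $r$
occurring in a corner.
\end{proof}

\end{document}
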